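\documentclass[12pt]{amsproc}
\usepackage{amssymb,mathrsfs}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem*{main}{Theorem}

\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathscr U}
\newcommand{\V}{\mathscr V}
\newcommand{\W}{\mathscr W}
\newcommand{\XiU}{[X_i]_{\mathscr U}}
\newcommand{\usim}{\stackrel{u}{\sim}}

\begin{document}

\title{On complemented copies of $c_0$ in ultraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from the definitions alone, of the theorem of Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez and Moreno that $c_0$ is never complemented in an ultraproduct of Banach spaces over a countably incomplete ultrafilter. By a separate argument we also remove the hypothesis ``isomorphic to its square'' from their theorem on ultrapowers of complemented subspaces of $M$-spaces.
\end{abstract}

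\maketitle

\section{Introduction}

Ultraproducts turn finite dimensional information about Banach spaces into infinite dimensional structure; see \cite{heinrich}. For instance, if a space contains the spaces $\ell_\infty^n$ uniformly, then its ultrapowers over countably incomplete ultrafilters contain $c_0$. A lemma stated by Stern \cite[Lemma 4.2(ii)]{stern}, and used afterwards by several authors, implied that such copies of $c_0$ can be complemented. Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez and Moreno refuted that lemma with the following result \cite[Proposition 3.3]{accgm}, which improves \cite[Corollary 3.14]{hm}.

\begin{main}
If $(X_i)_{i\in I}$ is a family of Banach spaces and $\U$ is a countably incomplete ultrafilter on $I$, then no complemented subspace of $\XiU$ is isomorphic to $c_0$.
\end{main}

Theirs is the only earlier proof we know, and it is the one to which the survey \cite{gk} refers. It factors an embedding of $c_0$ through an auxiliary ultraproduct of type $\mathscr L_\infty$ and shows that the latter is a Grothendieck space. This requires a structure lemma for separable subspaces of such ultraproducts \cite[Lemma 3.1]{accgm} and, above all, Grothendieck's theorem that weak* convergent sequences in $\ell_\infty(\Gamma)^*$ converge weakly \cite{groth}.

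The proof given here needs none of these, and it quotes no theorem in their place. It has two steps, of one paragraph each:
\begin{itemize}
\item[(a)] Every operator from $c_0$ to $\XiU$ extends to $\ell_\infty$.
\item[(b)] The upper limit of the diagonal of an operator $\ell_\infty\to c_0$, taken in absolute value, can be doubled without increasing the norm of the operator. So it is zero.
\end{itemize}

Step (a) uses a standard truncation of representatives, which is also how the proof in \cite{accgm} begins. The difference is that we keep the truncations finite and apply them to all bounded sequences. The conclusion of (b) is classical: it follows from Phillips' lemma \cite{phillips}, and it contains the Phillips--Sobczyk theorem that $c_0$ is uncomplemented in $\ell_\infty$. The doubling argument reaches it without measures, gliding humps or the uncountable almost disjoint family of Whitley's proof \cite{whitley}. We have not seen this argument in print, but its two ingredients are old. Splitting a set into infinitely many infinite pieces and selecting a point in each is the device of Kupka's proof of Rosenthal's lemma \cite{kupka}. The vectors $2e_n-1$ are the usual witnesses to Taylor's observation that projections of $c$ onto $c_0$ have norm at least $2$; see \cite{sobczyk}.

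Section~\ref{pre} fixes the notation and Section~\ref{proof} contains the whole proof of the Theorem. Section~\ref{iso} is an independent supplement on the isomorphic classification of ultrapowers, the other subject of \cite{accgm}. Some remarks are collected in Section~\ref{rem}.

\section{Preliminaries}\label{pre}

Scalars are real and operators are linear and bounded. We regard the elements of $\ell_\infty$ as functions on $\N$, write $1_A$ for the characteristic function of $A\subset\N$, and put $e_n=1_{\{n\}}$.

\subsection{Ultrafilters}
An ultrafilter $\U$ on $I$ is countably incomplete when it contains sets $I_1\supset I_2\supset\cdots$ with empty intersection. In that case $m(i)=\min\{n:i\notin I_n\}$ defines a function $m:I\to\N$ which tends to infinity along $\U$.

\subsection{Ultraproducts}
The ultraproduct $\XiU$ consists of the bounded families $(x_i)$ with $x_i\in X_i$, two of them being identified when $\lim_\U\|x_i-y_i\|=0$. The class of $(x_i)$ is written $[(x_i)]$ and has norm $\lim_\U\|x_i\|$. If every $X_i$ equals $X$ one gets the ultrapower $X_\U$.

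\section{Around Phillips' theorem}\label{proof}

In this section $\U$ is countably incomplete and $m:I\to\N$ tends to infinity along $\U$.

\begin{lema}\label{ext}
Every operator $T:c_0\to\XiU$ extends to an operator $S:\ell_\infty\to\XiU$.
\end{lema}

\begin{proof}
We may assume $\|T\|<1$. Write $Te_n=[(x_i^n)]$ and let $k(i)$ be the largest $k\in\{0,1,\dots,m(i)\}$ such that
\begin{equation}\label{signs}
\Big\|\sum_{n=1}^{k}\pm x_i^n\Big\|\leq 1\quad\text{for all choices of signs}
\end{equation}
(the value $k=0$ always qualifies). For fixed $k$, each of these $2^k$ norms has limit at most $\|T\|<1$ along $\U$. So the set of those $i$ which satisfy both \eqref{signs} and $m(i)\geq k$ belongs to $\U$, and on it $k(i)\geq k$. Put
$$
Sf=\Big[\Big(\sum_{n=1}^{k(i)}f(n)\,x_i^n\Big)\Big]\qquad(f\in\ell_\infty).
$$
A cube is the convex hull of its vertices, so \eqref{signs} shows that $S$ is well defined and $\|S\|\leq1$. Finally, $Se_n=Te_n$ because $\{i:k(i)\geq n\}\in\U$.
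\end{proof}

\begin{lema}\label{diag}
For every operator $R:\ell_\infty\to c_0$ the number
$$
d(R)=\limsup_{n\to\infty}|(Re_n)(n)|
$$
is zero.
\end{lema}

\begin{proof}
Take an infinite subset of $\N$ along which $|(Re_n)(n)|\to d(R)$, and split it into disjoint infinite sets $A_1,A_2,\dots$. As $R1_{A_k}\in c_0$, there is $n_k\in A_k$ with $|(R1_{A_k})(n_k)|<1/k$. The functions $2e_{n_k}-1_{A_k}$ have norm one and disjoint supports, so the pointwise sum
$$
Vf=\sum_{k=1}^\infty f(n_k)\,(2e_{n_k}-1_{A_k})
$$
defines a norm one operator on $\ell_\infty$. Since
$$
(RVe_{n_k})(n_k)=2(Re_{n_k})(n_k)-(R1_{A_k})(n_k),
$$
the operator $R_1=RV:\ell_\infty\to c_0$ satisfies $d(R_1)\geq 2d(R)$ and $\|R_1\|\leq\|R\|$. Repeating the construction $j$ times we get an operator $R_j$ with $2^jd(R)\leq d(R_j)\leq\|R_j\|\leq\|R\|$. Hence $d(R)=0$.
\end{proof}

\begin{teor}\label{mainthm}
No complemented subspace of $\XiU$ is isomorphic to $c_0$.
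\end{teor}

\begin{proof}
Otherwise there are operators $T:c_0\to\XiU$ and $P:\XiU\to c_0$ such that $PT$ is the identity. Let $S$ be the extension of $T$ given by Lemma~\ref{ext}. Then $PSe_n=e_n$ for all $n$, so $d(PS)=1$, contrary to Lemma~\ref{diag}.
\end{proof}

\section{Isomorphic ultrapowers}\label{iso}

An $M$-space is a closed sublattice of some $C(K)$. Write $X\sim Y$ if $X$ and $Y$ are isomorphic, and $X\usim Y$ if $X_\U\sim Y_\U$ for some ultrafilter $\U$. By passing to a further ultrapower, $\U$ can always be taken countably incomplete.

Stern \cite[Theorem 4.5(ii)]{stern} asserted that every complemented subspace of a $C(K)$-space has an ultrapower isomorphic to a $C(K)$-space, and Heinrich and Henson \cite[Theorem 12(c)]{hh} asserted the same of complemented subspaces of $M$-spaces. Both proofs depended on Stern's lemma. In \cite[Proposition 4.2 and Theorem 4.3]{accgm} the assertions were recovered for $M$-spaces, and for those complemented subspaces which are isomorphic to their squares. We show that no such restriction is needed.

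Unlike Section~\ref{proof}, this section relies on classical results. All of them are used in \cite{accgm} as well.
\begin{itemize}
\item[(A)] For every Banach space $X$ and ultrafilters $\U,\V$ there is an ultrafilter $\W$ such that $(X_\U)_\W$ and $(X_\V)_\W$ are isometric \cite[Theorem 2.1]{stern}.
\item[(B)] Each separable subspace of a Banach space $X$ lies in a closed separable subspace $L\subset X$ with $L\usim X$. When $X$ is a Banach lattice, $L$ may be taken to be a sublattice \cite[Theorem 2.2]{stern}.
\item[(C)] A separable $M$-space is isomorphic to $C(K)$ for some compact metric space $K$ \cite{beny}.
\item[(D)] If $K$ is compact metric, a separable Banach space which contains a copy of $C(K)$ contains a complemented one \cite[Theorem 1]{pelc}.
\item[(E)] Complemented subspaces of $\mathscr L_\infty$-spaces, in particular of $M$-spaces, are $\mathscr L_\infty$-spaces \cite{lr}. So the infinite dimensional ones contain the spaces $\ell_\infty^n$ uniformly.
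\end{itemize}

We recall the formal properties of $\usim$; compare \cite[Lemma 4.1]{accgm}. An iterated ultrapower $(X_\U)_\W$ is the ultrapower of $X$ over the product of $\U$ and $\W$. If $X_\U\sim Y_\V$, then (A) applied to $Y$ gives $\W$ with $(X_\U)_\W\sim(Y_\U)_\W$, and so $X\usim Y$. In particular $X\usim X_\U$. If $X_\U\sim Y_\U$ and $Y_\V\sim Z_\V$, the same choice of $\W$ gives $(X_\U)_\W\sim(Z_\V)_\W$, so $\usim$ is transitive. Finally, $X\usim Y$ implies $X\oplus Z\usim Y\oplus Z$, since ultrapowers commute with finite direct sums.

The proof below is Pe\l czy\'nski's decomposition method \cite{pelcde}, with the infinite sum formed before any ultrapower is taken.

\begin{teor}\label{nosquare}
If $X$ is an infinite dimensional complemented subspace of an $M$-space $E$, then $X\usim c_0\usim\ell_\infty$.
\end{teor}

\begin{proof}
Let $F=c_0(E)$ be the space of null sequences in $E$. It is an $M$-space and $F\sim F\oplus F$. Writing $E=X\oplus Y$ we also get $F\sim c_0(X)\oplus c_0(Y)\sim X\oplus F$. By (B) and (C), $F\usim C(K)$ for some compact metric $K$.

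By (E) there are $\lambda\geq 1$ and operators $j_n:\ell_\infty^n\to X$ with $\|t\|\leq\|j_nt\|\leq\lambda\|t\|$. If $\U$ is a free ultrafilter on $\N$, then $f\mapsto[(j_n(f(1),\dots,f(n)))]$ embeds $\ell_\infty$, and hence the separable space $C(K)$, into $X_\U$. By (B) this copy of $C(K)$ lies in a separable space $L\usim X_\U\usim X$, and by (D) we have $L\sim Z\oplus C(K)$ for some $Z$. Thus $X\usim Z\oplus F$, and therefore
$$
X\usim Z\oplus F\sim (Z\oplus F)\oplus F\usim X\oplus F\sim F.
$$

We have shown that all infinite dimensional complemented subspaces of a given $M$-space are equivalent under $\usim$. It remains to apply this to the $M$-space $E\oplus_\infty c_0\oplus_\infty\ell_\infty$.
\end{proof}

\section{Further remarks}\label{rem}

\subsection{What any proof must contain}
Taking coordinatewise limits along $\U$ projects $(\ell_\infty)_\U$ onto the diagonal copy of $\ell_\infty$. Hence Theorem~\ref{mainthm} implies at once that $c_0$ is uncomplemented in $\ell_\infty$, and every proof of it must establish or quote at least that much. In Section~\ref{proof} this is done by Lemma~\ref{diag}, and the only additional cost is Lemma~\ref{ext}.

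\subsection{Filters and complex scalars}
The maximality of $\U$ plays no role in Section~\ref{proof}. The same proof works for any filter along which some function $m:I\to\N$ tends to infinity, the norm of a class being the upper limit of $\|x_i\|$ along the filter. For example, $\ell_\infty(\N,X_n)/c_0(\N,X_n)$ never contains a complemented copy of $c_0$. Theorem~\ref{mainthm} also holds for complex spaces, by restriction of scalars, because complex $c_0$ is isomorphic as a real space to real $c_0$.

\end{document}
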